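\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{boxsize=3ex,centertableaux}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rw}{\mathsf{rw}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\charge}{charge}

\begin{document}

\title[Components of KR dual equivalence graphs]{Components of Kirillov--Reshetikhin Dual Equivalence Graphs via Pieri's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a sequence of rectangular partitions, and let $d_R$ be the greatest common divisor of their multiplicities. McDonough, Pylyavskyy and Wang proved that the Kirillov--Reshetikhin dual equivalence graph of $R$ has $d_R$ connected components, which are distinguished by charge modulo $d_R$. We give a short proof that needs no explicit paths in the graph. A telescoping sum shows that promotion lowers charge by one modulo $d_R$. A degree count in the affine crystal shows that promotion permutes the components in a single cycle. Pieri's rule shows that the length of this cycle divides $d_R$.
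\end{abstract}

\maketitle

\section{Introduction}

Let $R=(R_1,\ldots,R_k)$ be a sequence of rectangles with $n$ cells in total, and consider their standard fillings by $1,\ldots,n$. These fillings form the $0$-weight space of a tensor product of Kirillov--Reshetikhin (KR) crystals, so they carry Shimozono's generalized charge \cite{shimozono}. McDonough, Pylyavskyy and Wang \cite{MPW} made them the vertices of a graph $\TT(R)$, the KR dual equivalence graph (KR DEG), which is an affine analogue of Assaf's dual equivalence graphs \cite{assaf}. Their main result \cite[Theorem 4.1]{MPW} says that the components of $\TT(R)$ are the $d_R$ classes of charge modulo $d_R$, where $d_R$ is the $\gcd$ of the multiplicities of the rectangles. The case of single rows is due to Chmutov, Lewis and Pylyavskyy \cite[Theorem 8.6]{CLP}. We reprove the general result as Theorem~\ref{t:main}.

The only earlier proof we know is that of \cite{MPW}. Its lower bound on the number of components sorts the rectangles, introduces an auxiliary statistic called semicharge, and studies it separately under the affine crystal operators and under promotion. Its upper bound rests on two explicit constructions. One is a combing algorithm that takes any vertex to a promotion of a fixed vertex. The other follows certain tableaux $\mathsf{row}_m(R)$ through long sequences of swaps until they reach promotions of themselves.

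We keep from \cite{MPW} the idea of letting promotion act on the components, as well as the tableaux $\mathsf{row}_m(R)$ and the concluding $\gcd$ computation. The rest is replaced by three short arguments.
\begin{enumerate}
\item The change of charge itself under the affine operator is a telescoping sum, for any order of the rectangles. Promotion is an instance of this operator in an alphabet with one more letter.
\item The combing algorithm becomes unnecessary once standardization is used to transfer connectedness from the affine crystal. That connectedness is known \cite{AK,okado}, but we prove it in two paragraphs by comparing in-degrees with out-degrees.
\item The sequences of swaps become unnecessary because $\mathsf{row}_m(R)$ is the only vertex with its pattern of increasing and decreasing runs. By Pieri's rule, any vertex that has the same runs in another order is dual equivalent to it, and promotion rotates the runs.
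\end{enumerate}
No statement from \cite{MPW} is assumed.

Section~\ref{sec:background} states the standard facts that we use. Section~\ref{sec:krdeg} recalls the graph $\TT(R)$ and checks its symmetry under promotion from the definition. Section~\ref{sec:components} proves the theorem.

\section{Background}\label{sec:background}

\subsection{Tableaux and Promotion}
Fix rectangles $R_l=(s_l^{r_l})$, $l\in[k]$, with $n$ cells in total. A tuple $b=b_1\otimes\cdots\otimes b_k$ of semistandard tableaux of these shapes is regarded as one skew tableau, in English notation, whose factors run from southwest to northeast. Its reading word $\rw(b)$ lists the rows from bottom to top. We write $P(b)$ and $Q(b)$ for the insertion and recording tableaux of this word. Let $V$ be the set of standard tuples, those containing each of $1,\ldots,n$ once. The \emph{standardization} $\std(b)\in V$ renumbers the entries in increasing order, breaking ties from left to right in $\rw(b)$. Standardization preserves $Q$ and commutes with jeu de taquin slides.

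For tableaux with entries in $[N]$, \emph{promotion} $\pr_N$ acts on each factor as follows: delete the entries $N$, slide the others into the southeast corner of the rectangle, fill the vacated cells with $0$, and add $1$ to every entry. The result of sliding a skew tableau into the southeast corner does not depend on the order of the slides \cite{fulton}. Since the factors are rectangles, $\pr_N^N$ is the identity \cite[Corollary 5.6]{rhoades}. On $V$ we write $\pr=\pr_n$.

\subsection{Dual Equivalence}
A number $i\in[n-1]$ is a \emph{descent} of a standard tableau $T$ if $i+1$ precedes $i$ in $\rw(T)$. Slides preserve descents. Let $\tau_i$ exchange the entries $i$ and $i+1$. If $j\le n-2$ and exactly one of $j,j+1$ is a descent of $T$, the \emph{dual Knuth move} $\delta_j$ exchanges the outer two of the letters $j,j+1,j+2$ in $\rw(T)$. Equivalently, the dual Knuth moves are the pairs $\{T,\tau_iT\}$ of standard tableaux whose descent sets in $[n-1]$ are incomparable under inclusion. Tableaux joined by a sequence of such moves are \emph{dual equivalent}.

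\begin{thm}[\cite{haiman}; see also \cite{assaf,fulton}]\label{t:dual}
Dual Knuth moves commute with slides. Two elements of $V$ are dual equivalent if and only if they have the same recording tableau. On each dual equivalence class, $P$ is a descent-preserving bijection onto the standard tableaux of some partition shape.
\end{thm}

\subsection{Crystals and Charge}
Our references are \cite{BS,shimozono}. We take $N=n+1$, and let $B^R=B^{R_1}\otimes\cdots\otimes B^{R_k}$ consist of all tuples with entries in $[N]$. Thus $V\subset B^R$. The \emph{classical} operators $e_i,f_i$, $1\le i<N$, act on reading words by the usual bracketing rule, and
\[
e_0=\pr_N^{-1}e_1\pr_N,\qquad f_0=\pr_N^{-1}f_1\pr_N.
\]
The components of $B^R$ under the classical operators are the fibers of $Q$. In particular, a single factor $B^{R_l}$ is classically connected. For $i\in\ZZ/N\ZZ$, let $\varepsilon_i(b)$ and $\varphi_i(b)$ be the numbers of times that $e_i$ and $f_i$ can be applied to $b$, and let $\mu_i(b)$ be the number of entries congruent to $i$. Then
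\begin{equation}\label{e:weight}
\varphi_i(b)-\varepsilon_i(b)=\mu_i(b)-\mu_{i+1}(b),
\end{equation}
and for any division of the factors into a left and a right group,
\begin{equation}\label{e:tensor}
f_i(x\otimes y)=\begin{cases}
x\otimes f_iy&\text{if }\varphi_i(y)>\varepsilon_i(x),\\
f_ix\otimes y&\text{otherwise.}
\end{cases}
\end{equation}

The \emph{combinatorial $R$-matrix} $\sigma:B^{R_1}\otimes B^{R_2}\to B^{R_2}\otimes B^{R_1}$ is the unique map that preserves $P$. The \emph{local charge} $H(x\otimes y)$ is the number of cells of $P(x\otimes y)$ below row $\max(r_1,r_2)$. We write $\sigma_j$ and $H_j$ when these are applied to positions $j,j+1$ of a longer product.

\begin{thm}[\cite{KKMMNN,shimozono}]\label{t:energy}
\leavevmode
\begin{enumerate}
\item[(a)] The $\sigma_j$ commute with all $e_i$ and $f_i$, satisfy the Coxeter relations of the symmetric group, and are the identity on two factors of equal shape. Consequently, two composites of $R$-matrices with the same source and target are equal.
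\item[(b)] If $b\in B^{R_1}\otimes B^{R_2}$ and $f_0b$ is defined, then
\[
H(f_0b)-H(b)=\begin{cases}
-1&\text{if $f_0$ acts on the left factor of both $b$ and $\sigma b$},\\
\hphantom{-}1&\text{if $f_0$ acts on the right factor of both $b$ and $\sigma b$},\\
\hphantom{-}0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thm}

Part (b) is the recurrence that defines the local energy function. Shimozono expresses its solution by counting cells in columns. The version with rows is recorded in \cite[Proposition 2.2]{sakamoto}, where tensor factors are written in the opposite order.

For $i\le j$, let $b^{i,j}=\sigma_{j-1}\cdots\sigma_i(b)$ be the result of carrying the $i$th rectangle to position $j$, so that $b^{i,i}=b$. The \emph{charge} of $b$ is
\begin{equation}\label{e:charge}
\charge(b)=\sum_{1\le i\le j<k}H_j(b^{i,j}).
\end{equation}
It is constant on classical components, and hence on dual equivalence classes. Since it is defined through insertion, it does not depend on $N$, and it is unchanged when $1$ is added to every entry.

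\section{KR dual equivalence graphs}\label{sec:krdeg}

Assume $n\ge3$; the remaining cases are treated in Remark~\ref{r:small}. In this section, entries and descents are read modulo $n$. For $T\in V$, let $D(T)$ consist of the descents of $T$, together with $n$ if $1$ is a descent of $\pr T$. As for a single rectangle \cite{rhoades},
\begin{equation}\label{e:descents}
i\in D(T)\iff i+1\in D(\pr T).
\end{equation}
This holds for $i\le n-2$ because slides preserve descents, and for $i=n$ by definition. Composing these $n-1$ cases and using $\pr^n=\mathrm{id}$ gives the case $i=n-1$.

Put $\tau_n=\pr^{-1}\tau_1\pr$. Slides only compare entries within one factor, so the same three steps give
\begin{equation}\label{e:swap}
\pr\tau_iT=\tau_{i+1}\pr T\qquad\text{if $i$ and $i+1$ lie in different factors of $T$.}
\end{equation}

\begin{defn}[{\cite[Definitions 3.2 and 3.4]{MPW}}]\label{d:graph}
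The graph $\TT(R)$ has vertex set $V$ and the following edges $\{T,T'\}$.
\begin{enumerate}
\item $T'=\tau_iT$ for some $i\in[n]$, and $D(T)$, $D(T')$ are incomparable. For $i=n$, the entries $n$ and $1$ must lie in different factors.
\item $T'=\pr^{-1}\tau_2\pr T$, where $n,1,2$ lie in one factor of $T$, $n\in D(T)$ and $1\notin D(T)$.
\item $T'=\pr^{-2}\tau_2\pr^2T$, where $n-1,n,1$ lie in one factor of $T$, $n-1\in D(T)$ and $n\notin D(T)$.
\end{enumerate}
\end{defn}

These are the edges $t_i$, $\bar t_1$ and $\bar t_{n-1}$ of \cite{MPW}, where the conjugations by promotion are written out slide by slide. The next lemma contains all that we need to know about them; compare \cite[Theorem 3.5 and Proposition 3.6]{MPW}.

\begin{lemma}\label{l:edges}
The edges of $\TT(R)$ are exactly the images of dual Knuth moves under powers of $\pr$. In particular, $\pr$ is an automorphism of $\TT(R)$.
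\end{lemma}

\begin{proof}
Call these images \emph{rotated moves}. By \eqref{e:descents}, the two ends of a rotated move have incomparable sets $D$. Theorem~\ref{t:dual} gives $\pr\delta_j=\delta_{j+1}\pr$ for $j\le n-3$. So a rotated move is either a dual Knuth move, which is an edge of type (1), or the image of some $\{U,\delta_1U\}$ under $\pr^{-1}$ or $\pr^{-2}$. If $\delta_1$ exchanges entries of different factors of $U$, these images have type (1) by \eqref{e:swap}. Otherwise $1,2,3$ lie in one factor and $\delta_1U=\tau_2U$. The images that arise in this case are precisely the edges of types (2) and (3).

It remains to show that an edge $T'=\tau_iT$ of type (1) is a rotated move. We may assume $i\in D(T')\setminus D(T)$. Choose $j\in D(T)\setminus D(T')$. If neither $i$ nor $j$ is $n$, the edge is a dual Knuth move. When $i$ and $i+1$ lie in different factors, we can rotate to this situation by \eqref{e:descents} and \eqref{e:swap}, since $n\ge3$. When they lie in one factor, we have $2\le i\le n-2$, and we show that $j\ne n$.

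Suppose then that $n\in D(T)$. If $1$ and $n$ lie in different factors, this condition depends only on the order of those factors, so $n\in D(T')$. If they lie in one factor, it says that the hole left by $n$ during promotion enters the northwest corner from below. The holes in $T$ and $T'$ follow the same path unless they must choose between $i$ and $i+1$, in which case the hole moves up in $T$ and left in $T'$. From then on they see only entries smaller than $i$, on which $T$ and $T'$ agree, so the paths merge if they meet. Thus the path in $T'$ stays weakly southwest of the path in $T$, and again $n\in D(T')$.
\end{proof}

\section{Connected components}\label{sec:components}

\begin{thm}[{\cite[Theorem 4.1]{MPW}}]\label{t:main}
Let $d_R$ be the $\gcd$ of the multiplicities of the distinct rectangles in $R$. Then $\TT(R)$ has exactly $d_R$ connected components, and two vertices lie in the same component if and only if their charges are congruent modulo $d_R$.
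\end{thm}

\begin{remark}\label{r:small}
For $n\le2$ there are no dual Knuth moves, and we take $\TT(R)$ to have no edges, in agreement with its description by crystal commutators in \cite{MPW}. The theorem is then immediate: either $k=1$ and there is one vertex, or $R=((1),(1))$ and there are two, of charges $0$ and $1$. The convention is needed, since rule (1) of Definition~\ref{d:graph} read literally would join these two vertices.
\end{remark}

Let $c$ be the number of components of $\TT(R)$. We show first that $c\ge d_R$, and then that $c$ divides $d_R$.

\subsection{The lower bound}
As is usual in computations with energy functions (see \cite{shimozono} and \cite[Section 6]{naoi}), we track the factor on which the affine operator acts.

\begin{prop}\label{p:telescope}
If $b\in B^R$ and $f_0b$ is defined, then $\charge(f_0b)\equiv\charge(b)-1\pmod{d_R}$.
\end{prop}

\begin{proof}
Let $\chi_{i,j}$ be $1$ if $f_0$ acts on the $j$th factor of $b^{i,j}$, and $0$ otherwise. Since $b^{i,j+1}=\sigma_jb^{i,j}$, the operator $f_0$ acts within positions $j,j+1$ in both of these elements or in neither. In the first case, Theorem~\ref{t:energy}(b) reads
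\[
H_j(f_0b^{i,j})-H_j(b^{i,j})=\chi_{i,j+1}-\chi_{i,j}.
\]
In the second case both sides vanish. Summing as in \eqref{e:charge}, and noting that $f_0$ acts on exactly one factor of $b$, we get
\[
\charge(f_0b)-\charge(b)=\sum_{i=1}^k(\chi_{i,k}-\chi_{i,i})=-1+\sum_{i=1}^k\chi_{i,k}.
\]
If $R_i=R_{i'}$, then by Theorem~\ref{t:energy}(a) the elements $b^{i,k}$ and $b^{i',k}$ differ by $R$-matrices on the first $k-1$ positions, so $\chi_{i,k}=\chi_{i',k}$. The last sum is therefore a sum of multiplicities of rectangles, and is divisible by $d_R$.
\end{proof}

\begin{cor}\label{c:lower}
Charge modulo $d_R$ is constant on each component of $\TT(R)$, and it takes all $d_R$ values on $V$.
\end{cor}

\begin{proof}
For $T\in V$, let $T^+\in B^R$ be obtained by adding $1$ to every entry. Then $\pr_N(T^+)$ is $(\pr T)^+$ with its entry $2$ replaced by $1$. Applying $f_1$ restores the $2$, and applying $\pr_N^{-1}$ then subtracts $1$ from every entry. Hence $f_0(T^+)=\pr T$, and Proposition~\ref{p:telescope} gives
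\[
\charge(\pr T)\equiv\charge(T)-1\pmod{d_R}.
\]
So all residues occur. Since dual Knuth moves preserve charge, this congruence and Lemma~\ref{l:edges} also show that every edge preserves the residue.
\end{proof}

\subsection{The upper bound}
The following lemma is a known consequence of the theory of simple crystals \cite{AK,okado}. We prove it directly, using the classical observation that a connected digraph in which each vertex has equal in-degree and out-degree is strongly connected.

\begin{lemma}\label{l:crystal}
The affine crystal $B^R$ is connected.
\end{lemma}

\begin{proof}
We use induction on $k$ with $N$ fixed. A single factor is classically connected. Write $B^R=B'\otimes B^{R_k}$, with $B'$ connected. For $x\in B'$, draw an arrow $x\to f_i^mx$ for each $i\in\ZZ/N\ZZ$ and each $1\le m\le\varphi_i(x)$. Then $x$ has out-degree $\sum_i\varphi_i(x)$ and in-degree $\sum_i\varepsilon_i(x)$, and these are equal by \eqref{e:weight}. No arrow leaves the set of elements reachable from a given $x$, so by counting degrees no arrow enters it. This set is therefore all of $B'$. In other words, any element of $B'$ can be taken to any other by lowering operators alone.

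Fix $u\in B'$ with $\varepsilon_i(u)=0$ for all $i\ne0$. By \eqref{e:tensor}, if $f_ix$ is defined, then some power of $f_i$ takes $x\otimes y$ to an element $f_ix\otimes y'$. Following a sequence of lowering operators from $x$ to $u$, we connect any $x\otimes y$ to the set $u\otimes B^{R_k}$. This set is connected, because $f_i(u\otimes y)=u\otimes f_iy$ whenever $i\neq0$ and $f_iy$ is defined.
\end{proof}

\begin{prop}\label{p:transitive}
Promotion permutes the $c$ components of $\TT(R)$ in a single cycle.
\end{prop}

\begin{proof}
If $b\in B^R$ has $m$ entries equal to $N$, then
\begin{equation}\label{e:std}
\std(\pr_Nb)=\pr^m(\std b).
\end{equation}
Indeed, on both sides the entries larger than $m$ are obtained by sliding the entries $1,\ldots,n-m$ of $\std b$ into the southeast corners of their rectangles and adding $m$. On both sides the remaining entries $1,\ldots,m$ occur in increasing order in the reading word. On the left this is the definition of $\std$, and on the right it follows from \eqref{e:descents}.

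Assign to $b\in B^R$ the $\pr$-orbit of the component of $\TT(R)$ that contains $\std b$. Classical operators preserve $Q$, so by Theorem~\ref{t:dual} they preserve this orbit. By \eqref{e:std} so does $\pr_N$, and hence so does $f_0$. By Lemma~\ref{l:crystal} the orbit is the same for all $b$, and in particular for all $b\in V$.
\end{proof}

For $m\ge0$ and $j\ge1$, let $\beta_{m,j}$ be the number of cells in column $j$ and below row $m$, summed over all the rectangles.

\begin{prop}\label{p:pieri}
The number $c$ divides every $\beta_{m,j}$.
\end{prop}

\begin{proof}
A \emph{pattern} is a sequence $\gamma=(\gamma_1,\ldots,\gamma_p)$ of partitions of total size $n$, each a single row or a single column. Cut $[n]$ into consecutive blocks of sizes $|\gamma_1|,\ldots,|\gamma_p|$. A standard tableau \emph{fits} $\gamma$ if, in its reading word, each row block occurs in increasing order and each column block in decreasing order. This is a condition on descents. The standard tableaux of partition shape $\nu$ that fit $\gamma$ are the ways of building $\nu$ from successive horizontal and vertical strips of the given sizes. By Pieri's rules, their number is the coefficient of $s_\nu$ in the product of Schur functions $s_{\gamma_1}\cdots s_{\gamma_p}$. Hence, by Theorem~\ref{t:dual},
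\begin{equation}\label{e:symmetry}
\text{reordering $\gamma$ does not change the number of tableaux in a dual equivalence class that fit it.}
\end{equation}

Fix $m$, and let $\alpha_i$ be the total number of cells in the $i$th rows of the rectangles. Let $\gamma$ consist of rows of sizes $\alpha_1,\ldots,\alpha_m$ followed by columns of sizes $\beta_{m,1},\beta_{m,2},\ldots$, with empty terms omitted. Exactly one element of $V$ fits $\gamma$. Indeed, a row block has no two entries in one column, so the row blocks must successively fill rows $1,\ldots,m$ of all the rectangles. A column block has no two entries in one row, so the column blocks must successively fill what remains of columns $1,2,\ldots$. The order within each block is prescribed, and the resulting filling is standard.

Let $C$ be the dual equivalence class of this element. By \eqref{e:symmetry}, every reordering of $\gamma$ is fitted by exactly one element of $V$, and that element lies in $C$. Take a reordering that ends with a chosen term $\gamma_q$, and let $T\in C$ fit it. By \eqref{e:descents}, the tableau $\pr^{|\gamma_q|}T$ fits the pattern obtained by moving this last term to the front, so it also lies in $C$. Thus $\pr^{|\gamma_q|}$ fixes the component of $T$, and $c$ divides $|\gamma_q|$ by Proposition~\ref{p:transitive}.
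\end{proof}

\begin{example}
The element that fits $\gamma$ in this proof is the tableau $\mathsf{row}_m(R)$ of \cite{MPW}. For $R=((2^2),(2^2))$ and $m=1$, we have $\gamma=((4),(1^2),(1^2))$ and
\[
T=\ytableaushort{12,68}\otimes\ytableaushort{34,57}\,,\qquad
\pr^2T=\ytableaushort{24,38}\otimes\ytableaushort{16,57}\,.
\]
The second tableau fits $((1^2),(4),(1^2))$. It is therefore dual equivalent to the first, and $c$ divides $2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $r,s\ge1$, the number of rectangles in $R$ with at least $r$ rows and at least $s$ columns is $M_{r,s}=\beta_{r-1,s}-\beta_{r,s}$. The multiplicity of $(s^r)$ in $R$ is
\[
M_{r,s}-M_{r+1,s}-M_{r,s+1}+M_{r+1,s+1}.
\]
By Proposition~\ref{p:pieri}, $c$ divides every multiplicity, so $c\le d_R$. By Corollary~\ref{c:lower}, charge induces a surjection from the set of $c$ components onto $\ZZ/d_R\ZZ$. This surjection is therefore a bijection.
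\end{proof}

\end{document}
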